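# Reducing the Dependence on $k$ in All-Pairs Bounded Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $k$-Bounded All-Pairs Connectivity ($k$-APC) problem, the input is a directed graph on $n$ vertices. For every pair $(s,t)$ we must report the maximum number of edge-disjoint $s$ to $t$ paths, capped at $k$. The $k$-APVC problem asks the same for internally vertex-disjoint paths. Akmal and Jin [ICALP 2023] solved these problems in $\tilde O((kn)^\omega)$ and $\tilde O(k^2n^\omega)$ time respectively. Their main open question was whether these bounds can be improved, and in particular whether $k$-APC can be solved in $\tilde O(k^2n^\omega)$ time.

We improve both bounds. Our first algorithm solves $k$-APC in $\tilde O(k^2n^\omega)$ time, and is faster still with rectangular matrix multiplication. Our second algorithm solves $k$-APVC in $\tilde O(k^{3-\omega}n^\omega+k^\omega n^2)$ time, so the overhead over one matrix product becomes *sublinear* in $k$. With current matrix multiplication algorithms, the running times are $k^{1.6}n^{9/4+o(1)}$ for $k\le n^{0.38}$, and $k^{0.29}n^{9/4+o(1)}$ for $k\le n^{0.127}$.

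The first result comes from a flow vector encoding whose matrix consists of Toeplitz blocks. The second comes from an algorithm that finds bases of $n^2$ submatrices of one matrix. For small $k$, it is as fast as the best known method for listing $k$ witnesses per entry of a Boolean matrix product.

## 1 Introduction

Let $G$ be a directed graph with $n$ vertices and $m$ edges. For distinct vertices $s$ and $t$, the *connectivity* $\lambda(s,t)$ is the maximum number of edge-disjoint paths from $s$ to $t$. The *vertex connectivity* $\nu(s,t)$ is the maximum number of internally vertex-disjoint paths. A single such value takes $m^{1+o(1)}$ time to compute [6]. All values $\lambda(s,t)$ together can be computed in $\tilde O(m^\omega)$ time [8], where $\omega$ is the exponent of matrix multiplication.

On dense graphs, both approaches need at least $n^4$ time for all pairs. This motivates the bounded problems **$k$-APC** and **$k$-APVC**, which ask for $\min(k,\lambda(s,t))$ and $\min(k,\nu(s,t))$ for all pairs. For $k=1$ both are transitive closure, which takes $\tilde O(n^\omega)$ time. The same bound holds for 2-APC [10].

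For general $k$, Akmal and Jin [3] solved $k$-APC in $\tilde O((kn)^\omega)$ time and $k$-APVC in $\tilde O(k^2n^\omega)$ time (see also [2]). To our knowledge these are still the best published bounds for dense graphs and polynomial $k$; the first is quoted in the recent paper [11]. They match transitive closure when $k$ is constant, so the remaining issue is how the cost grows with $k$. The conclusion of [3] raises the following questions.

**Open Problem 1.** Is there an $\tilde O(k^2n^\omega)$ time algorithm for $k$-APC?

**Open Problem 2.** Can $k$-APVC be solved faster? No known lower bound excludes $\tilde O(kn^\omega)$ time. Is even $\tilde O(n^\omega)$ time possible for some $k=n^{\Omega(1)}$?

### 1.1 Our Contribution

Let $\mathrm{MM}(a,b,c)$ be the time to multiply an $a\times b$ matrix by a $b\times c$ matrix. We assume $k<n$. All our algorithms are randomized and correct with high probability.

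Our first theorem resolves Open Problem 1. Like the algorithm of [3], it allows parallel edges.

**Theorem 1.** *$k$-APC can be solved in time*
$$\tilde O\big(kn^\omega+\mathrm{MM}(kn,n,kn)+k^\omega n^2\big)\le \tilde O(k^2n^\omega).$$

Our second theorem goes below the linear dependence on $k$ mentioned in Open Problem 2, as long as $k$ is not too large.

**Theorem 2.** *$k$-APVC can be solved in time*
$$\tilde O\big(k\cdot \mathrm{MM}(n,\lceil n/k\rceil,n)+k^\omega n^2\big)\le\tilde O\big(k^{3-\omega}n^\omega+k^\omega n^2\big).$$

With schoolbook multiplication, this is $\tilde O(n^3)$ for every $k\le n^{1/3}$. So among algorithms that avoid fast matrix multiplication, a polynomial threshold costs only polylogarithmic factors more than the cubic algorithm for transitive closure.

Combining the two techniques gives a linear dependence on $k$ for edge connectivity in directed acyclic graphs (DAGs).

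**Theorem 3.** *On DAGs without parallel edges, $k$-APC can be solved in $\tilde O(kn^\omega+k^\omega n^2)$ time.*

Theorems 2 and 3 rest on a statement about arbitrary matrices.

**Theorem 4.** *Let $p$ be a prime with $n^5\le p\le \mathrm{poly}(n)$. Let $M\in\mathbb F_p^{n\times n}$ and $S_1,\dots,S_n,T_1,\dots,T_n\subseteq[n]$. In time*
$$\tilde O\big(k\cdot \mathrm{MM}(n,\lceil n/k\rceil,n)+k^\omega n^2\big)$$
*we can find, for every $(s,t)\in[n]^2$, an invertible submatrix of $M[S_s,T_t]$ of order $\min(k,\operatorname{rank}M[S_s,T_t])$.*

When $M$ is the identity, Theorem 4 lists up to $k$ elements of every intersection $S_s\cap T_t$. This is the multi-witness problem for Boolean matrix multiplication [9]. The first term in Theorem 4 is the best bound we know for that special case.

We now make the bounds concrete. It is known that $\omega\le 9/4$ [16], and that $\mathrm{MM}(n,n^\beta,n)\le n^{1+\beta+1/(4\beta)+o(1)}$ for $1/2\le\beta\le1$ [19, 4]. For $k=n^x$, the running times have the following exponents.

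| Problem | Akmal–Jin [3] | This paper | At $x=0.1$ |
|---|---|---|---|
| $k$-APC | $\frac94+\frac94x$ | $\frac94+\frac32x+\frac14x^2$, for $x\le0.38$ | $2.475\to2.403$ |
| $k$-APC, simple DAGs | $\frac94+\frac94x$ | $\frac94+x$, for $x\le 0.2$ | $2.475\to2.350$ |
| $k$-APVC | $\frac94+2x$ | $\frac94+\frac{x}{4(1-x)}$, for $x\le0.127$ | $2.450\to2.278$ |

For larger $x$, each of our algorithms has exponent about $2+\frac94x$, which is the cost of one $k\times k$ rank computation per pair.

These results have limits. They improve the dependence on $k$, but do not determine the complexity of unbounded all-pairs connectivity. They give no polynomial gain if $\omega=2$. They also fall short of $\tilde O(n^\omega)$ time for polynomial $k$: in Theorem 2, a factor of roughly $k^{1/4}$ remains.

### 1.2 Comparison to Previous Results

**Conditional Lower Bounds.** Both problems contain Boolean matrix multiplication already for $k=1$. Under the Strong Exponential Time Hypothesis, $k$-APC needs $(kn^2)^{1-o(1)}$ time [15]. Further lower bounds follow from the 4-Clique Conjecture [1]. Our results show that, when $\omega>2$, no lower bound of $kn^\omega$ can hold for $k$-APVC with small polynomial $k$.

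**Algorithms for Restricted Graph Classes.** For DAGs, Abboud et al. [1] gave deterministic algorithms running in $2^{O(k^2)}mn$ and $(k\log n)^{4^k+o(k)}n^\omega$ time. These also return the cuts, which ours do not. On sufficiently sparse graphs, the $\tilde O(m^\omega)$ time algorithm of [8] remains preferable to ours.

**Additional Related Work.** Haeupler, Jiang and Saranurak [12] approximate single-source bounded flows within a factor $n^{o(1)}$. Trabelsi [18] gives a subquartic *nondeterministic* algorithm for all-pairs maximum flow.

**Sources of Our Techniques.** Flow vectors are due to Cheung, Lau and Leung [8]. Giving each vertex $k$ channels, so that the matrix to invert is $kn\times kn$, is due to Akmal and Jin [3]. We use the displacement rank of Kailath, Kung and Morf [13], with the inversion algorithm of Bostan et al. [5]. Lemma 12 is a version of Karger's sampling lemma for matroids [14], and Lemma 11 is standard sparse recovery. Locating independent rows through linear sketches is in the spirit of [7, 17], and splitting the inner dimension into buckets is the method used for multi-witnesses [9].

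The new ingredients are the Toeplitz choice of coefficients in Section 4, and the pivot search in Section 6, which needs only $\tilde O(k)$ precomputed numbers per pair.

### 1.3 Organization

Section 2 fixes notation and Section 3 explains the ideas. Section 4 describes our encoding of edge connectivities, and Section 5 uses it to prove Theorem 1. Section 6 proves Theorem 4. Section 7 deduces Theorems 2 and 3, and Section 8 lists open problems.

## 2 Preliminaries

**Graph Assumptions and Notation.** Graphs have no self-loops. For $k$-APC we may assume that there are at most $k$ edges from any vertex to any other. For $k$-APVC we assume that the graph is simple. We write $V_{\rm out}(v)$ and $V_{\rm in}(v)$ for the sets of out-neighbors and in-neighbors of $v$. The sets $V_{\rm out}[v]$ and $V_{\rm in}[v]$ also include $v$. Paths do not repeat vertices, and may consist of a single vertex.

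**Matrix Notation.** We write $M[I,J]$ for the submatrix with rows $I$ and columns $J$, and $\mathrm{Id}$ for an identity matrix. The notation $\tilde O$ hides $\mathrm{poly}(\log n)$ factors. As usual, we treat $\omega$ as an attained exponent.

**Matrix and Polynomial Computation.** We work over $\mathbb F_p$ for a prime $p\le\mathrm{poly}(n)$ that grows with $n$. The multiplication algorithms quoted above apply, since a fixed bilinear scheme over $\mathbb Q$ remains valid modulo all large primes.

For a matrix with at most $r$ rows and columns, we can compute its rank, a row or column basis, a kernel basis, and its inverse (if it has one) in $\tilde O(r^\omega)$ time. By the Schwartz–Zippel lemma, a nonzero polynomial of degree $d$ vanishes at a uniformly random point with probability at most $d/p$.

Let $Z$ be the $N\times N$ matrix with ones directly below the diagonal and zeros elsewhere. We use the following result on Toeplitz-like matrices.

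**Proposition 5** (Bostan, Jeannerod, Mouilleron and Schost [5]). *Let $W$ be an invertible $N\times N$ matrix over a field with at least $N^3$ elements. Suppose we are given $N\times\alpha$ matrices $G,H$, with $\alpha\le N$, such that $W-ZWZ^\top=GH^\top$. A Las Vegas algorithm using $\tilde O(\alpha^{\omega-1}N)$ field operations computes matrices $G',H'$ with $O(\alpha)$ columns such that*
$$W^{-1}-Z^\top W^{-1}Z=G'H'^\top .$$

We also use the known encoding of vertex connectivities.

**Proposition 6** (Akmal and Jin [3, Section 6]). *Let $p=\Theta(n^5)$ be a prime with $p\ge 2n^5$. Let $K[u,v]$ be uniform in $\mathbb F_p$ when $(u,v)$ is an edge, and zero otherwise, with all entries independent. For any distinct $s$ and $t$, with probability at least $1-3/n^3$, the matrix $\mathrm{Id}-K$ is invertible and*
$$\operatorname{rank}\,(\mathrm{Id}-K)^{-1}\big[V_{\rm out}[s],V_{\rm in}[t]\big]=\begin{cases}\nu(s,t)+1&\text{if $(s,t)$ is an edge,}\\ \nu(s,t)&\text{otherwise.}\end{cases}$$

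## 3 Proof Overview

The algorithms of [3] first *encode* the graph in a matrix, and then *decode* each answer as a rank. Decoding takes $\tilde O(k^\omega n^2)$ time in total. The bottleneck is encoding, for a different reason in each problem.

### 3.1 All-Pairs Connectivity

The encoding for $k$-APC inverts a $kn\times kn$ matrix made of $k\times k$ blocks. Each edge $(u,v)$ contributes a rank-one term to block $(u,v)$. In [3], this term is the outer product of two random vectors, so the matrix has no visible structure.

We instead let the two vectors be the powers of a *single* random element, once in decreasing and once in increasing order. Every block is then Toeplitz. The whole matrix has displacement rank at most $2n$, and so we can describe its inverse in $\tilde O(kn^\omega)$ time. One rectangular product then recovers all entries of the inverse.

We must check that this restricted choice still detects flows. The relevant determinant is a sum over flows, and the term of each flow factors over the vertices. Each factor is nonzero because it has a product of two Vandermonde-type determinants as its lowest-degree part.

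### 3.2 All-Pairs Vertex Connectivity

By Proposition 6, we need the capped ranks of $n^2$ large submatrices $M[S,T]$ of one $n\times n$ matrix. The algorithm of [3] compresses each of them to order $k+1$. This takes about $k^2$ numbers per pair, and one $n\times n$ product for each of them.

We never form the compressed matrix. We run Gaussian elimination on $M[S,T]$ itself, reading its entries directly from $M$. The only difficulty is finding the pivots.

Suppose we have pivot rows $I$ and pivot columns $J$. The rows that are still independent of $I$ are the nonzero rows of the Schur complement
$$M[S,T]-M[S,J]\,M[I,J]^{-1}M[I,T].$$
Sampling the rows at doubling rates keeps their number down to $\tilde O(k)$, so sparse recovery can locate them.

The key point is that $I$ and $J$ are *actual* rows and columns of $M$. Sketches of $M[S,J]$ and $M[I,T]$ can therefore be read from tables that depend only on $S$ or only on $T$. Just $\tilde O(k)$ numbers must be computed for the pair itself. Each comes from a sketch vector supported on $n/k$ coordinates, so its matrix product has inner dimension only $n/k$.

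## 4 Toeplitz Flow Vector Encoding

A *port* is a pair $(v,i)$, where $v$ is a vertex and $0\le i<k$. For each edge $e=(u,v)$ we introduce two indeterminates $x_e$ and $\theta_e$. We also define column vectors $a_e$ and $b_e$, indexed by ports, by
$$a_e[(u,i)]=\theta_e^{\,k-1-i},\qquad b_e[(v,j)]=\theta_e^{\,j},$$
with all other entries zero. Set
$$W=\mathrm{Id}-\sum_e x_e\,a_eb_e^\top,\qquad Q=W^{-1}.$$
The polynomial $\det W$ has constant term $1$, so $Q$ exists over the field of rational functions.

Let $\Sigma$ and $\Pi$ be sets of $r$ ports each. Let $B_\Sigma$ be the matrix whose rows are the unit vectors of $\Sigma$, and $A_\Pi$ the matrix whose columns are the unit vectors of $\Pi$. Define the polynomial
$$\Delta(\Sigma,\Pi)=\det\begin{pmatrix}W&A_\Pi\\ B_\Sigma&0\end{pmatrix}=(-1)^r\det W\cdot\det Q[\Sigma,\Pi].\tag{1}$$
Entries of $W$ have degree less than $2k$. Hence $\det W$ and $\Delta(\Sigma,\Pi)$ have degree at most $2k^2n$.

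A *linkage* from $\Sigma$ to $\Pi$ is a family of $r$ edge-disjoint paths with the following property: for each vertex $v$, the numbers of paths starting and ending at $v$ equal the numbers of ports at $v$ in $\Sigma$ and $\Pi$ respectively. A set of ports is *initial* if, at every vertex $v$, it has the form $\{(v,0),\dots,(v,c-1)\}$ for some $c\ge0$.

For an edge set $P$, define a square matrix $N_P$ as follows. Its rows correspond to the vectors $b_e^\top$ for $e\in P$ and the rows of $B_\Sigma$. Its columns correspond to the vectors $a_f$ for $f\in P$ and the columns of $A_\Pi$. Each entry is the product of the corresponding row vector and column vector.

**Lemma 7.** *We have*
$$\Delta(\Sigma,\Pi)=\sum_{P}(-1)^{|P|+r}\Big(\prod_{e\in P}x_e\Big)\det N_P,$$
*where the sum is over all edge sets $P$.*

*Proof.* Let $A$ have columns $a_e$, let $B$ have rows $b_e^\top$, and let $X=\operatorname{diag}(x_e)$. Consider the determinant of
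$$\begin{pmatrix}\mathrm{Id}&A&A_\Pi\\ XB&\mathrm{Id}&0\\ B_\Sigma&0&0\end{pmatrix}.$$
Eliminating the middle identity block shows that it equals $\Delta(\Sigma,\Pi)$. Eliminating the first identity block shows that it equals
$$\det\begin{pmatrix}\mathrm{Id}-XBA&-XBA_\Pi\\ -B_\Sigma A&-B_\Sigma A_\Pi\end{pmatrix}.$$
The row of edge $e$ in this matrix is a unit row minus $x_e\,b_e^\top(A\;\;A_\Pi)$. Expand by multilinearity, and let $P$ be the set of edges for which the second summand is chosen. Choosing the unit row for $e\notin P$ deletes row and column $e$. What remains is the stated term. ∎

**Lemma 8.** *Let $|\Sigma|=|\Pi|=r$.*

1. *If $\Delta(\Sigma,\Pi)$ is a nonzero polynomial, there is a linkage from $\Sigma$ to $\Pi$.*
2. *If $r\le k$, both sets are initial, and there is a linkage from $\Sigma$ to $\Pi$, then $\Delta(\Sigma,\Pi)$ is a nonzero polynomial.*

*Proof.* The matrices $N_P$ do not involve the variables $x_e$. By Lemma 7, $\Delta(\Sigma,\Pi)\ne0$ if and only if $\det N_P\neq0$ for some $P$.

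Each vector used to define $N_P$ is supported on the ports of one vertex. So $N_P$ splits into one block per vertex $v$. The rows of this block are the edges of $P$ entering $v$ and the $c_v$ ports of $\Sigma$ at $v$. Its columns are the edges of $P$ leaving $v$ and the $c'_v$ ports of $\Pi$ at $v$.

If $\det N_P\ne0$, every block is square. This says that $P$ is a flow with supplies $c_v$ and demands $c'_v$. Decomposing this flow into paths and cycles gives a linkage, which proves part 1.

For part 2, let $P$ be the edge set of a linkage. Fix a vertex $v$, and let $h\le k$ be the number of paths that visit it. The block at $v$ is an $h\times h$ matrix $UV$, where:

- $U$ is $h\times k$. Its rows are the unit vectors with indices $0,\dots,c_v-1$, and the vectors $(1,\theta_e,\dots,\theta_e^{k-1})$ for $e\in P$ entering $v$.
- $V$ is $k\times h$. Its columns are the unit vectors with indices $0,\dots,c'_v-1$, and the vectors $(\theta_f^{k-1},\dots,\theta_f,1)^\top$ for $f\in P$ leaving $v$.

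There are no self-loops, so $U$ and $V$ involve disjoint sets of variables. By the Cauchy–Binet formula,
$$\det UV=\sum_{H}\det U[*,H]\cdot\det V[H,*],$$
summed over the $h$-element subsets $H$ of $\{0,\dots,k-1\}$.

The polynomial $\det U[*,H]$ is zero unless $H\supseteq\{0,\dots,c_v-1\}$. In that case it is homogeneous of degree $\sum_{j\in H}j-\binom{c_v}{2}$. This degree is minimized only by $H_0=\{0,\dots,h-1\}$.

For $H_0$, expand both determinants along their unit vectors. Each becomes, up to sign, a determinant $\det(\theta_e^{\,j})_{e,j}$ with distinct variables and distinct exponents, or an empty determinant. Both are therefore nonzero.

Thus the lowest-degree part of $\det UV$ in the variables of $U$ is nonzero. This holds at every vertex, so $\det N_P\ne0$. ∎

From now on, assign independent uniform values from $\mathbb F_p$ to all $x_e$ and $\theta_e$, where $p\in[n^7,2n^7]$ is prime. Write $Q_{s,t}$ for the $k\times k$ block of $Q$ whose rows are the ports at $s$ and whose columns are the ports at $t$.

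**Lemma 9.** *With probability at least $1-2/n^2$, the matrix $W$ is invertible and $\operatorname{rank}Q_{s,t}=\min(k,\lambda(s,t))$ for all distinct $s$ and $t$.*

*Proof.* Suppose $W$ is invertible. By (1) and Lemma 8(1), a nonzero minor of order $r$ in $Q_{s,t}$ yields $r$ edge-disjoint paths from $s$ to $t$. So the rank is at most $\min(k,\lambda(s,t))$.

Now let $r=\min(k,\lambda(s,t))$, and let $\Sigma$ and $\Pi$ be the first $r$ ports at $s$ and at $t$. By Lemma 8(2), $\Delta(\Sigma,\Pi)$ is a nonzero polynomial.

Together with $\det W$, this gives at most $n^2$ nonzero polynomials, each of degree at most $2k^2n$. By the Schwartz–Zippel lemma, none of them vanishes, except with probability at most $2k^2n^3/p\le2/n^2$. In that case (1) gives the matching lower bound on each rank. ∎

## 5 Connectivity Algorithm

Number the vertices $0,\dots,n-1$, and give port $(v,i)$ the index $vk+i$. Entries with an index outside $\{0,\dots,kn-1\}$ are taken to be zero. We assume $k\ge2$, since $k=1$ is transitive closure.

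**Lemma 10.** *If $W$ is invertible, then in $\tilde O(k^2n^2+kn^\omega)$ time we can compute matrices $G',H'$ with $kn$ rows and $O(n)$ columns such that, for all indices $a$ and $b$,*
$$Q[a,b]=Q[a+1,b+1]+(G'H'^\top)[a,b].\tag{2}$$

*Proof.* The entry of $\mathrm{Id}-W$ in row $(u,i)$ and column $(v,j)$ is
$$\sum_{e\text{ from }u\text{ to }v}x_e\,\theta_e^{\,k-1+j-i}.$$
For fixed $u$ and $v$, this depends only on $j-i$. There are at most $k$ edges from $u$ to $v$, so all entries of $W$ can be computed with $O(k^2n^2)$ field operations.

Every block of $W$ is Toeplitz, and $(ZWZ^\top)[a,b]=W[a-1,b-1]$. Therefore $W-ZWZ^\top$ vanishes outside the $n$ rows $(u,0)$ and the $n$ columns $(v,0)$. From these rows and columns we read off a factorization $GH^\top$ with $2n$ columns.

Apply Proposition 5 with $N=kn$ and $\alpha=2n$. This takes $\tilde O(kn^\omega)$ time. Equation (2) follows because $(Z^\top QZ)[a,b]=Q[a+1,b+1]$. ∎

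> **Algorithm 1** ($k$-APC)
> 1. Choose the random values $x_e,\theta_e$, and compute $G',H'$ by Lemma 10.
> 2. Compute $G'H'^\top$, and recover $Q$ from (2) in decreasing order of $a$.
> 3. For each pair of distinct vertices $(s,t)$, output $\operatorname{rank}Q_{s,t}$.

*Proof of Theorem 1.* Correctness follows from Lemma 9. Step 1 takes $\tilde O(k^2n^2+kn^\omega)$ time. We abort if it exceeds this bound, which happens with low probability. Step 2 takes $\tilde O(\mathrm{MM}(kn,n,kn))$ time, and step 3 takes $\tilde O(k^\omega n^2)$ time.

Splitting into $n\times n$ blocks gives $\mathrm{MM}(kn,n,kn)=\tilde O(k^2n^\omega)$. Also $k^\omega n^2\le k^2n^\omega$, because $k<n$. ∎

## 6 Ranks of Many Submatrices

This section proves Theorem 4. Set
$$\ell=\lceil5\log_2n\rceil,\qquad L=\max(4k,8\ell).$$
We identify $[n]$ with a subset of $\mathbb F_p$.

### 6.1 Sketches and Sampling

A *sketch* is a family of vectors in $\mathbb F_p^n$, generated as follows. Take $\ell$ independent uniformly random partitions of $[n]$ into $2L$ buckets whose sizes differ by at most one. For each bucket $D$, include its indicator vector $\mathbf 1_D$. Also include the vector $\iota_D$, which has entry $u$ at each $u\in D$ and is zero elsewhere.

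A sketch has $\tilde O(k)$ vectors, each supported on at most $\lceil n/k\rceil$ coordinates. The *candidates* of a vector $z$ are the ratios $\langle\iota_D,z\rangle/\langle\mathbf 1_D,z\rangle$, over all buckets for which the denominator is nonzero. There are at most $2L\ell=\tilde O(k)$ of them.

**Lemma 11.** *Let $z$ be a fixed vector with at most $L$ nonzero entries. With probability at least $1-n^{-4}$, every index in the support of $z$ is a candidate.*

*Proof.* In one partition, two given indices share a bucket with probability at most
$$\frac{\lceil n/(2L)\rceil-1}{n-1}\le\frac1{2L}.$$
So an index $u$ in the support is the only such index in its bucket with probability at least $1/2$. When this happens, the ratio for that bucket is $u$. The total failure probability is at most $n2^{-\ell}\le n^{-4}$. ∎

A *chain* is a sequence $X_0\subseteq X_1\subseteq\dots\subseteq X_\ell=[n]$ in which each element of $X_i$ is kept in $X_{i-1}$ independently with probability $1/2$.

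**Lemma 12.** *Fix a set $S\subseteq[n]$ and vectors $y_u$ for $u\in S$. Let $F_i$ be the span of $\{y_u:u\in S\cap X_i\}$. With probability $1-O(n^{-4})$, the following both hold.*

1. *$X_0=\emptyset$.*
2. *For each $i\ge1$ with $\dim F_{i-1}<k$, at most $L$ indices $u\in S\cap X_i$ have $y_u\notin F_{i-1}$.*

*Proof.* The first claim fails with probability at most $n2^{-\ell}$.

For the second, condition on $X_i$ and scan the indices of $S\cap X_i$, revealing one at a time whether they are kept. Call an index a *trial* if its vector lies outside the span of the vectors kept before it. Each trial is kept with probability $1/2$, whatever happened earlier. The number of kept trials is $\dim F_{i-1}$, and every $u$ with $y_u\notin F_{i-1}$ is a trial.

So if the claim fails for $i$, then fewer than $k\le L/4$ of the first $L$ trials are kept. By Hoeffding's inequality, this has probability at most $e^{-L/8}\le e^{-\ell}$. A union bound over $i$ finishes the proof. ∎

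### 6.2 Shared Tables

Choose a chain $(X_i)$. For each round $i\in[\ell]$, independently choose:

- a uniform vector $g_i\in\mathbb F_p^n$;
- a sketch $\mathcal A_i$, whose vectors we then set to zero outside $X_i$;
- a chain $Y_{i,0}\subseteq\dots\subseteq Y_{i,\ell}$;
- for each $j\in[\ell]$, a sketch $\mathcal B_{i,j}$, whose vectors we then set to zero outside $Y_{i,j}$.

For all $i$ and $j$, all $\alpha\in\mathcal A_i$, and all $\beta\in\mathcal B_{i,j}$, compute the $n\times n$ tables
$$\begin{aligned}
E_i[u,t]&=\sum_{v\in T_t}M[u,v]\,g_i[v], &\qquad P_{i,\alpha}[s,t]&=\sum_{u\in S_s}\alpha[u]\,E_i[u,t],\\
R_\alpha[s,v]&=\sum_{u\in S_s}\alpha[u]\,M[u,v], & C_\beta[u,t]&=\sum_{v\in T_t}M[u,v]\,\beta[v].
\end{aligned}$$

**Lemma 13.** *All tables can be computed in $\tilde O(k\cdot\mathrm{MM}(n,\lceil n/k\rceil,n))$ time.*

*Proof.* Each $E_i$ is one product of $n\times n$ matrices, which splits into $k$ products with inner dimension $\lceil n/k\rceil$. There are $\ell$ such tables.

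There are $\tilde O(k)$ other tables. Each is one matrix product whose inner index ranges over the support of $\alpha$ or $\beta$. That support has size at most $\lceil n/k\rceil$. ∎

### 6.3 Finding Pivots

Fix a pair $(s,t)$, and write $S=S_s$ and $T=T_t$. We first show how to find a column basis for a small set of rows.

> **Algorithm 2** ($\mathrm{Columns}(I',i)$, for a set $I'$ of $\tilde O(k)$ rows)
>
> Set $J=\emptyset$. For $j=1,\dots,\ell$:
> 1. Choose $\psi$ uniformly among the vectors with $\psi^\top M[I',J]=0$.
> 2. Let $z[v]=\psi^\top M[I',v]$ for $v\in T\cap Y_{i,j}$, and $z[v]=0$ otherwise. Without forming $z$, compute $\langle\beta,z\rangle=\sum_{u\in I'}\psi[u]\,C_\beta[u,t]$ for all $\beta\in\mathcal B_{i,j}$.
> 3. Add to $J$ the candidates of $z$ that lie in $T\cap Y_{i,j}$. Replace $J$ by a column basis of $M[I',J]$.
> 4. If $|J|\ge k$, return $k$ elements of $J$.
>
> Return $J$.

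**Lemma 14.** *Algorithm 2 takes $\tilde O(k^\omega)$ time. Suppose $I'$ is independent of the chain $(Y_{i,j})_j$ and the sketches $(\mathcal B_{i,j})_j$. Then with probability $1-O(\ell/n^4)$, the output indexes $\min(k,\operatorname{rank}M[I',T])$ independent columns of $M[I',T]$.*

*Proof.* Step 2 takes $\tilde O(k^2)$ time. Steps 1 and 3 are linear algebra on matrices with $\tilde O(k)$ rows and columns. This gives the time bound.

Assume that the conclusion of Lemma 12 holds for the vectors $M[I',v]$, $v\in T$, and the chain $(Y_{i,j})_j$. We claim that at the start of iteration $j$, the set $J$ is a column basis of $M[I',T\cap Y_{i,j-1}]$ and $|J|<k$. This holds for $j=1$, since $Y_{i,0}=\emptyset$.

Call $v\in T\cap Y_{i,j}$ *new* if $M[I',v]$ is outside the span of the columns in $J$. By Lemma 12, at most $L$ columns are new. If $v$ is not new, then $z[v]=0$. If $v$ is new, then $z[v]$ is uniform in $\mathbb F_p$. So the support of $z$ is exactly the set of new columns, except with probability at most $n/p$.

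The partitions defining $\mathcal B_{i,j}$ are independent of $z$. Zeroing the sketch outside $Y_{i,j}$ does not affect its inner products with $z$. By Lemma 11, all new columns are candidates, except with probability $n^{-4}$. Step 3 then produces a column basis of $M[I',T\cap Y_{i,j}]$.

Hence the algorithm either returns $k$ independent columns, or ends with a basis for all of $T=T\cap Y_{i,\ell}$. Summing the failure probabilities over the $\ell$ iterations gives the claimed bound. ∎

The main procedure treats the rows in a similar way, using the columns found so far to form a Schur complement.

> **Algorithm 3** (pivots for the pair $(s,t)$)
>
> Set $I=J=\emptyset$. For $i=1,\dots,\ell$:
> 1. Compute $w=M[I,J]^{-1}E_i[I,t]$.
> 2. Let $z[u]=E_i[u,t]-M[u,J]\,w$ for $u\in S\cap X_i$, and $z[u]=0$ otherwise. Without forming $z$, compute $\langle\alpha,z\rangle=P_{i,\alpha}[s,t]-\sum_{v\in J}R_\alpha[s,v]\,w[v]$ for all $\alpha\in\mathcal A_i$.
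> 3. Let $I'$ consist of $I$ and the candidates of $z$ that lie in $S\cap X_i$.
> 4. Set $J=\mathrm{Columns}(I',i)$. Choose $I\subseteq I'$ such that $M[I,J]$ is invertible.
> 5. If $|J|=k$, return $(I,J)$.
>
> Return $(I,J)$.

The columns of $M[I',J]$ are always independent in step 4, so a suitable $I$ exists.

**Lemma 15.** *Algorithm 3 takes $\tilde O(k^\omega)$ time. With probability $1-O(\ell^2/n^4)$, it returns an invertible submatrix of $M[S,T]$ of order $\min(k,\operatorname{rank}M[S,T])$.*

*Proof.* We always have $|I|=|J|\le k$ and $|I'|=\tilde O(k)$. The time bound follows as in Lemma 14.

Assume that the conclusion of Lemma 12 holds for the vectors $M[u,T]$, $u\in S$, and the chain $(X_i)$. We claim that at the start of round $i$, the set $I$ is a row basis of $M[S\cap X_{i-1},T]$ and $|I|<k$. This holds for $i=1$.

For $u\in S\cap X_i$, consider the residual row
$$\rho_u=M[u,T]-M[u,J]\,M[I,J]^{-1}M[I,T].$$
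If $\rho_u=0$, then $M[u,T]$ lies in the row span of $M[I,T]$. Conversely, suppose $M[u,T]=\gamma M[I,T]$. Restricting to the columns $J$ gives $\gamma=M[u,J]M[I,J]^{-1}$, and so $\rho_u=0$. By Lemma 12, at most $L$ of the residual rows are therefore nonzero.

By the definition of $E_i$, the entry $z[u]$ is the inner product of $\rho_u$ with the restriction of $g_i$ to $T$. The rows $\rho_u$ depend only on the chain $(X_i)$ and on earlier rounds, so they are independent of $g_i$. Hence the support of $z$ is exactly $\{u:\rho_u\ne0\}$, except with probability at most $n/p$.

The partitions defining $\mathcal A_i$ are independent of $z$. By Lemma 11, the set $I'$ contains the support of $z$, except with probability $n^{-4}$. In that case the rows in $I'$ span all rows of $M[S\cap X_i,T]$.

The set $I'$ does not depend on the chain $(Y_{i,j})_j$ or the sketches $(\mathcal B_{i,j})_j$. So Lemma 14 applies, and gives
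$$|J|=\min(k,\operatorname{rank}M[I',T])$$
except with probability $O(\ell/n^4)$.

If $|J|=k$, the output is correct. Otherwise $I$ consists of $\operatorname{rank}M[I',T]$ independent rows from $I'$. It is thus a row basis of $M[S\cap X_i,T]$, which proves the claim for the next round.

After round $\ell$, the set $I$ is a row basis of $M[S,T]$. Summing the failure probabilities over the $\ell$ rounds completes the proof. ∎

*Proof of Theorem 4.* Compute the tables by Lemma 13, and run Algorithm 3 for all $n^2$ pairs. By Lemma 15 and a union bound, all outputs are correct with probability $1-O(\log^2n/n^2)$. ∎

## 7 Vertex Connectivity Algorithm and Acyclic Graphs

> **Algorithm 4** ($k$-APVC)
> 1. Choose $K$ as in Proposition 6, and compute $M=(\mathrm{Id}-K)^{-1}$.
> 2. Apply Theorem 4 with threshold $k+1$ and the sets $S_s=V_{\rm out}[s]$ and $T_t=V_{\rm in}[t]$. Let $r_{s,t}$ be the order of the submatrix found for $(s,t)$.
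> 3. Output $r_{s,t}-1$ if $(s,t)$ is an edge, and $\min(k,r_{s,t})$ otherwise.

The proof of Theorem 4 also covers the threshold $n$, which arises here when $k=n-1$.

*Proof of Theorem 2.* By Proposition 6, Theorem 4 and a union bound, the following holds for all pairs with probability $1-O(1/n)$. If $(s,t)$ is an edge, then $r_{s,t}=\min(k+1,\nu(s,t)+1)$. Otherwise $r_{s,t}=\min(k+1,\nu(s,t))$. In both cases the output is $\min(k,\nu(s,t))$.

Step 1 takes $\tilde O(n^\omega)$ time, and step 2 takes the time stated in Theorem 4. Splitting into square blocks of order $\lceil n/k\rceil$ gives
$$k\cdot\mathrm{MM}(n,\lceil n/k\rceil,n)=\tilde O\big(k^3(n/k)^\omega\big)=\tilde O(k^{3-\omega}n^\omega).\qquad∎$$

For a simple DAG, we do not need all of the matrix $Q$ from Section 4. One entry from each block is enough.

*Proof of Theorem 3.* Define the $n\times n$ matrix $M$ by $M[u,v]=Q[(u,0),(v,0)]$. Applying (2) $k$ times gives
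$$M[u,v]=M[u+1,v+1]+\sum_{h=0}^{k-1}(G'H'^\top)[uk+h,\;vk+h].$$
For each $h$, the summands for all $u$ and $v$ form one product of an $n\times O(n)$ matrix and an $O(n)\times n$ matrix. With Lemma 10, we obtain $M$ in $\tilde O(kn^\omega+k^2n^2)$ time.

For distinct $s$ and $t$, let $f(s,t)$ be the maximum number of edge-disjoint paths that start at distinct vertices of $V_{\rm out}(s)$ and end at distinct vertices of $V_{\rm in}(t)$. Since $G$ is acyclic, these paths visit neither $s$ nor $t$. Since $G$ is simple, such families correspond exactly to families of edge-disjoint $s$ to $t$ paths with at least two edges each. Hence $\lambda(s,t)=f(s,t)+1$ if $(s,t)$ is an edge, and $\lambda(s,t)=f(s,t)$ otherwise.

Every set of ports with index $0$ is initial. So Lemma 8 and the argument of Lemma 9 show that, with high probability, for all pairs,
$$\min\big(k,\operatorname{rank}M[V_{\rm out}(s),V_{\rm in}(t)]\big)=\min(k,f(s,t)).$$
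Theorem 4 computes the left-hand sides in $\tilde O(kn^\omega+k^\omega n^2)$ time, and these values determine $\min(k,\lambda(s,t))$. ∎

## 8 Conclusion

We showed that $k$-APC can be solved in $\tilde O(k^2n^\omega)$ time and better, and that for small $k$, the cost of $k$-APVC exceeds that of one matrix product by a factor sublinear in $k$. Several questions remain.

1. Does Theorem 3 extend to graphs with cycles? Our proof breaks there, because a path starting at an out-neighbor of $s$ can return to $s$ and use an edge of $s$ a second time.
2. Can $k$-APVC be solved in $\tilde O(n^\omega)$ time for some $k=n^{\Omega(1)}$? Improving the first term of Theorem 4 would also improve multi-witness listing. An algorithm that computes only the ranks might avoid this obstacle.
3. Can the $k^\omega n^2$ cost of decoding be reduced? For large $k$, it is now the bottleneck in all three algorithms.
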